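# A short proof of the relation between the Hardy components of locally divergence-free fields on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerhards, Huang and Kegeles characterized the Hardy components of vector fields on the sphere that are tangent and divergence-free on an open set, and proved that each component determines the other. We give a short proof. The magnetic potential of such a field encodes one component inside the sphere and the other outside, and a cutoff shows that it is harmonic across the open set. The rest is linear algebra. The same lemma shows in a few lines that the components form dense, non-closed subspaces and that the maps between them are closed and unbounded.

## 1. The theorem

Let $d\ge3$. Let $\mathbb S\subset\mathbb R^d$ be the unit sphere, with surface measure $\omega$, outer normal $\eta$ and surface gradient $\nabla_{\mathbb S}$. The $L^2$ product of real functions or vector fields on $\mathbb S$ is written $\langle\cdot,\cdot\rangle$. We write $m(g)$ for the mean of $g\in L^2=L^2(\mathbb S)$, and $L^2_0$ for the functions of mean zero.

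For an open set $\Sigma\subset\mathbb S$, the fields that are *tangent and divergence-free on $\Sigma$* form the closed subspace
$$
V_\Sigma=\{\mathbf f\in L^2(\mathbb S,\mathbb R^d):\ \eta\cdot\mathbf f=0\text{ a.e. on }\Sigma,\ \ \langle\mathbf f,\nabla_{\mathbb S}u\rangle=0\text{ for all }u\in C_c^\infty(\Sigma)\}.
$$
It contains $H_{\rm df}:=V_{\mathbb S}$ and every field that vanishes on $\Sigma$.

Put
$$
\Gamma_x(y)=-\frac{|x-y|^{2-d}}{(d-2)\,\omega(\mathbb S)},\qquad \mathcal Sg(x)=\int_{\mathbb S}\Gamma_x\,g\,d\omega,\qquad Sg=\mathcal Sg|_{\mathbb S}.
$$
The boundary values of $\nabla\mathcal Sg$ from inside and from outside are, respectively,
$$
B_+g=\eta\,(K-\tfrac12)g+\nabla_{\mathbb S}Sg,\qquad B_-g=\eta\,(K+\tfrac12)g+\nabla_{\mathbb S}Sg, \tag{1}
$$
where $K$ is the double layer operator. The Hardy spaces are $H_+=B_+(L^2_0)$ and $H_-=B_-(L^2)$.

The statement of the theorem presupposes some standard facts: $B_+1=0$; the maps $B_+:L^2_0\to H_+$ and $B_-:L^2\to H_-$ are isomorphisms; and there is an orthogonal *Hardy–Hodge decomposition*
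$$
L^2(\mathbb S,\mathbb R^d)=H_+\oplus H_-\oplus H_{\rm df},\qquad \mathbf f=\mathbf f_++\mathbf f_-+\mathbf f_{\rm df}
$$
(see [1, 2]). The Appendix verifies these facts.

Following [7], define
$$
\begin{aligned}
Q_\Sigma&=\{g\in L^2:\ \nabla_{\mathbb S}Sg\in V_\Sigma\},\\
D_+&=\{\varphi\in L^2_0:\ \varphi=(K+\tfrac12)g\text{ on }\Sigma\text{ for some }g\in Q_\Sigma\},\\
D_-&=\{\psi\in L^2:\ \psi=(K-\tfrac12)h\text{ on }\Sigma\text{ for some }h\in Q_\Sigma\cap L^2_0\}.
\end{aligned} \tag{2}
$$

**Theorem 1** (Gerhards–Huang–Kegeles). *Let $\Sigma\subset\mathbb S$ be open and non-empty. The functions $g$ and $h$ in (2) are uniquely determined by $\varphi$ and $\psi$ respectively. Put*
$$
\tau_+\varphi=g-\varphi,\qquad \tau_-\psi=-h-\psi+m(\psi).
$$

*(a) If $\mathbf f\in V_\Sigma$, then $\mathbf f_+\in B_+(D_+)$ and $\mathbf f_-\in B_-(D_-)$.*

*(b) For every $\mathbf f_+=B_+\varphi$ with $\varphi\in D_+$ there is exactly one $\mathbf f_-\in H_-$ such that $\mathbf f_++\mathbf f_-\in V_\Sigma$. It lies in $B_-(D_-)$ and equals $B_-\tau_+\varphi$.*

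*(c) For every $\mathbf f_-=B_-\psi$ with $\psi\in D_-$ there is exactly one $\mathbf f_+\in H_+$ such that $\mathbf f_++\mathbf f_-\in V_\Sigma$. It lies in $B_+(D_+)$ and equals $B_+\tau_-\psi$.*

This is the main theorem of [7], together with the formulas for the "plus to minus" and "minus to plus" maps, here called $\tau_+$ and $\tau_-$. The condition $\Sigma\ne\emptyset$ is tacit in [7]. The assumption $\overline\Sigma\ne\mathbb S$ made there is needed only for the accompanying results, which we also prove.

**Theorem 2** (Gerhards–Huang–Kegeles). *Suppose in addition that $\overline\Sigma\ne\mathbb S$. Then $B_\pm(D_\pm)$ is dense but not closed in $H_\pm$. The maps $\tau_+:D_+\to D_-$ and $\tau_-:D_-\to D_+$ are mutually inverse and unbounded, and their graphs are weakly closed.*

## 2. Earlier proofs and what is new

The only proof of these theorems that I know is the original one in [7]. The sequel [6] quotes the results from there.

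The proof in [7] rests on a separate theorem about the operators $g\mapsto((K\pm\frac12)g)|_\Sigma$ on $Q_\Sigma$.

- For injectivity, Weyl's lemma on the sphere makes $Sg$ harmonic on $\Sigma$. Then $\mathcal Sg$ is compared with the radially constant extension of $Sg$ to the cone over $\Sigma$. Uniqueness for the Cauchy problem shows that the two agree. A limit at the origin or at infinity, depending on the sign, finishes the argument.
- For density, $Q_\Sigma^\perp$ is first identified with $(K+\frac12)(K-\frac12)S^{-1}W^{1,2}_0(\Sigma)$ by a Sobolev space argument. A separate duality argument follows for each sign.

Uniqueness was known earlier for fields that *vanish* on an open set; see [3] for the plane and [2, 5] for the sphere. As indicated in [7], this gives a second route to the uniqueness part of Theorem 1. One shrinks $\Sigma$ to a Lipschitz domain and solves a Neumann problem on its complement, in order to replace the field by one that vanishes on $\Sigma$.

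What is new here is the proof, which makes three simplifications.

1. **Uniqueness** comes from one cutoff, applied directly to the weak definition of $V_\Sigma$. It treats both signs at once. It needs no regularity theorem for weak solutions, no Cauchy data, no cone and no Neumann problem.
2. **The characterization and both formulas** are read off from one identity. No inverse operator has to be constructed beforehand, and no lemma on its domain and range is needed.
3. **Density and non-closedness** each follow from the uniqueness lemma and one explicit test field. The description of $Q_\Sigma^\perp$ is not needed.

The tools are classical. Continuing a magnetic potential through a gap in the support of its source is a familiar idea in inverse magnetization. The link between the fields $\nabla\Gamma_x$ and the Hardy spaces appears, for $d=3$, in [2, §2]. The point used here is that the gap need only lie in the support of the distribution $\operatorname{div}(\mathbf f\,d\omega)$ on $\mathbb R^d$, and not in the support of $\mathbf f$.

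No result of [7] is used. Beyond the setting of Section 1, we need the identity theorem for harmonic functions and the following textbook expansion.

**Laplace's expansion.** Let $Y$ run through a real orthonormal basis of $L^2$ consisting of spherical harmonics. For $Y$ of degree $n$ and $\xi\in\mathbb S$, put
$$
Y^+(r\xi)=r^nY(\xi),\qquad Y^-(r\xi)=r^{2-d-n}Y(\xi),\qquad k_n=2n+d-2.
$$
Then
$$
\Gamma_x(y)=\Gamma_y(x)=-\sum_Y\frac{Y^+(x)\,Y^-(y)}{k_n}\qquad(|x|<|y|). \tag{3}
$$
Summed by degree, the series converges locally uniformly together with its derivatives. This is the generating function of the Gegenbauer polynomials combined with the addition formula [4, Ch. 1 and App. B].

## 3. The key lemma

**Lemma.** *Let $\Sigma\subset\mathbb S$ be open and non-empty, and let $\mathbf f\in V_\Sigma$. Then $\mathbf f_+=0$ if and only if $\mathbf f_-=0$.*

*Proof.* Consider the magnetic potential
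$$
\Phi_{\mathbf f}(x)=\langle\mathbf f,\nabla\Gamma_x\rangle,\qquad x\in\mathbb R^d\setminus\mathbb S .
$$

*Step 1: each side of the sphere sees one Hardy component.* By (3), $\mathcal SY$ equals $-Y^+/k_n$ inside $\mathbb S$ and $-Y^-/k_n$ outside. Hence
$$
B_\pm Y=-\nabla Y^\pm/k_n\quad\text{on }\mathbb S. \tag{4}
$$
Taking the gradient of (3) and pairing with $\mathbf f$ therefore gives
$$
\Phi_{\mathbf f}(x)=
\begin{cases}
\sum_Y\langle\mathbf f,B_-Y\rangle\,Y^+(x),&|x|<1,\\[2pt]
\sum_Y\langle\mathbf f,B_+Y\rangle\,Y^-(x),&|x|>1.
\end{cases} \tag{5}
$$
Each series vanishes identically exactly when all its coefficients vanish. The fields $B_\pm Y$ span a dense subspace of $H_\pm$, and $\mathbf f_\pm$ is the orthogonal projection of $\mathbf f$ onto $H_\pm$. So $\Phi_{\mathbf f}$ vanishes inside $\mathbb S$ if and only if $\mathbf f_-=0$, and it vanishes outside if and only if $\mathbf f_+=0$.

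*Step 2: the two sides are joined through $\Sigma$.* Choose a small open ball $U\subset\mathbb R^d$ centred at a point of $\Sigma$, and $\chi\in C_c^\infty(\mathbb R^d)$ with $\chi=1$ on $U$ and $\mathbb S\cap\operatorname{supp}\chi\subset\Sigma$. For $x\notin\mathbb S$, the restriction of $\chi\Gamma_x$ to $\mathbb S$ belongs to $C_c^\infty(\Sigma)$. Since $\mathbf f$ is tangent and divergence-free on $\Sigma$,
$$
\langle\mathbf f,\nabla(\chi\Gamma_x)\rangle=\langle\mathbf f,\nabla_{\mathbb S}(\chi\Gamma_x)\rangle=0 .
$$
Consequently
$$
\Phi_{\mathbf f}(x)=\int_{\mathbb S\setminus U}\mathbf f\cdot\nabla\big((1-\chi)\Gamma_x\big)\,d\omega .
$$
By differentiation under the integral sign, the right-hand side is harmonic in $x$ off the compact set $\mathbb S\setminus U$. Thus it is harmonic on the connected open set $(\mathbb R^d\setminus\mathbb S)\cup U$. By the identity theorem, $\Phi_{\mathbf f}$ vanishes inside $\mathbb S$ if and only if it vanishes outside. ∎

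## 4. Proof of Theorem 1

Call a pair $(\varphi,\psi)\in L^2_0\times L^2$ *admissible* if $B_+\varphi+B_-\psi\in V_\Sigma$. For any pair in $L^2_0\times L^2$, put
$$
g=\varphi+\psi,\qquad h=m(\psi)-g\in L^2_0 .
$$
By (1), and because $K-\frac12$ and $\nabla_{\mathbb S}S$ annihilate constants,
$$
B_+\varphi+B_-\psi=\eta\,\big[(K+\tfrac12)g-\varphi\big]+\nabla_{\mathbb S}Sg
=\eta\,\big[\psi-(K-\tfrac12)h\big]-\nabla_{\mathbb S}Sh .
$$
Separating normal and tangential parts, we see that the following are equivalent:

- $(\varphi,\psi)$ is admissible;
- $g\in Q_\Sigma$ and $\varphi=(K+\frac12)g$ on $\Sigma$;
- $h\in Q_\Sigma$ and $\psi=(K-\frac12)h$ on $\Sigma$.

For fixed $\varphi$, the map $\psi\mapsto g$ is a bijection of $L^2$, with inverse $\psi=g-\varphi$. For fixed $\psi$, the map $\varphi\mapsto h$ is a bijection of $L^2_0$, with inverse $\varphi=-h-\psi+m(\psi)$. Hence $D_+$ is exactly the set of first entries of admissible pairs, $D_-$ is exactly the set of second entries, and the two inverse formulas supply the other entry.

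If two admissible pairs share one entry, their difference is an admissible pair with one entry zero. By the Lemma and the injectivity of $B_\pm$, its other entry is zero too. So each entry of an admissible pair determines the other, and hence determines $g$ and $h$. This proves the uniqueness of $g$ and $h$, as well as (b) and (c).

Finally, if $\mathbf f\in V_\Sigma$, then $\mathbf f_++\mathbf f_-=\mathbf f-\mathbf f_{\rm df}\in V_\Sigma$. So the Hardy components of $\mathbf f$ come from an admissible pair, which proves (a). ∎

## 5. Proof of Theorem 2

By Theorem 1, $B_\pm(D_\pm)=\{\mathbf f_\pm:\mathbf f\in V_\Sigma\}$. We treat the sign $+$; the other case follows by exchanging the signs.

*The subspace is dense.* Let $\mathbf u\in H_+$ be orthogonal to $B_+(D_+)$. The field $\mathbf f=1_{\mathbb S\setminus\Sigma}\,\mathbf u$ lies in $V_\Sigma$, so
$$
0=\langle\mathbf u,\mathbf f_+\rangle=\langle\mathbf u,\mathbf f\rangle=\int_{\mathbb S\setminus\Sigma}|\mathbf u|^2\,d\omega .
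$$
Thus $\mathbf u$ vanishes on the non-empty open set $\mathbb S\setminus\overline\Sigma$. Since $\mathbf u_-=0$, the Lemma for that set gives $\mathbf u=\mathbf u_+=0$.

*The subspace is proper, and hence not closed.* Take disjoint non-empty open sets $\Sigma_1,\Sigma_2\subset\Sigma$. The field $\mathbf e=1_{\Sigma_2}\,\eta$ lies in $V_{\Sigma_1}$ but not in $V_\Sigma$. Suppose that $\mathbf e_+=\mathbf f_+$ for some $\mathbf f\in V_\Sigma\subset V_{\Sigma_1}$. The Lemma for $\Sigma_1$ gives $\mathbf e-\mathbf f\in H_{\rm df}\subset V_\Sigma$. Then $\mathbf e\in V_\Sigma$, a contradiction.

*The maps.* The set of admissible pairs is the graph of $\tau_+$ and, with its entries exchanged, the graph of $\tau_-$. So the two maps are mutually inverse. This set is the preimage of $V_\Sigma$ under a bounded linear map. It is therefore a closed subspace, and hence weakly closed. A bounded operator with closed graph has a closed domain. Since $D_\pm$ is not closed, $\tau_\pm$ is unbounded. ∎

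## 6. Two complements

Neither complement is needed for Theorems 1 and 2.

### 6.1. The map between the components is harmonic continuation

The proof gives a membership test for $B_+(D_+)$ that does not involve $Q_\Sigma$. This test does not appear in [7]. For $w\in L^2$, let $E_\pm w=\sum_Y\langle w,Y\rangle Y^\pm$ be its harmonic extensions to the inside ($+$) and the outside ($-$) of $\mathbb S$.

**Proposition 3.** *Let $\Sigma$ be open and non-empty. A field $\mathbf f_+\in H_+$ lies in $B_+(D_+)$ if and only if $-E_-(\eta\cdot\mathbf f_+)$ extends harmonically to $\Omega=(\mathbb R^d\setminus\mathbb S)\cup\Sigma$ and the extension equals $E_+w$ in the unit ball for some $w\in L^2$. In that case the corresponding component is $\mathbf f_-=B_-(K+\frac12)^{-1}w$.*

*Proof.* Formulas (7) and (8) of the Appendix show that $K+\frac12$ is invertible and that, for every field $\mathbf f$,
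$$
\langle\mathbf f,B_\pm Y\rangle=\mp\langle\eta\cdot\mathbf f_\pm,Y\rangle .
$$
So (5) reads
$$
\Phi_{\mathbf f}=E_+(\eta\cdot\mathbf f_-)\ \text{ inside }\mathbb S,\qquad \Phi_{\mathbf f}=-E_-(\eta\cdot\mathbf f_+)\ \text{ outside }\mathbb S. \tag{6}
$$
If $\mathbf f\in V_\Sigma$, Step 2 of the Lemma extends $\Phi_{\mathbf f}$ harmonically across each point of $\Sigma$. These extensions agree by continuity. This proves necessity.

Conversely, given $w$, put $\mathbf f=\mathbf f_++B_-(K+\frac12)^{-1}w$. By (6), $\Phi_{\mathbf f}$ agrees off $\mathbb S$ with a function harmonic in $\Omega$. For $u\in C_c^\infty(\Omega)$ we have $\nabla u(y)=\int\Delta u(x)\,\nabla\Gamma_x(y)\,dx$. The kernel is $O(|x-y|^{1-d})$, so Fubini's theorem gives
$$
\langle\mathbf f,\nabla u\rangle=\int_{\mathbb R^d}\Phi_{\mathbf f}\,\Delta u\,dx=0 .
$$
Take $u(r\xi)=\rho(r)a(\xi)$ with $\rho\in C_c^\infty(0,\infty)$ and $a\in C_c^\infty(\Sigma)$. Then
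$$
\rho'(1)\,\langle\eta\cdot\mathbf f,a\rangle+\rho(1)\,\langle\mathbf f,\nabla_{\mathbb S}a\rangle=0 .
$$
Since $\rho(1)$ and $\rho'(1)$ are arbitrary, $\mathbf f\in V_\Sigma$. Now apply Theorem 1. ∎

### 6.2. Fields that vanish on $\Sigma$

Suppose that $\Sigma$ and $\Sigma'=\mathbb S\setminus\overline\Sigma$ are connected Lipschitz domains. Then every $\mathbf f\in V_\Sigma$ has the same Hardy components as some field vanishing on $\Sigma$. This is how [7] applies Theorem 1 to locally supported fields. For completeness, here is the argument of [7] in a form that avoids normal traces.

On $W^{1,2}(\mathbb S)$, the functional $\ell(u)=\langle\mathbf f,\nabla_{\mathbb S}u\rangle$ annihilates the constants and the space $W^{1,2}_0(\Sigma)=\{u:u|_{\Sigma'}=0\}$. So $\ell(u)$ depends only on $u|_{\Sigma'}$ modulo constants. The Sobolev extension theorem and the Poincaré inequality on $\Sigma'$ give
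$$
|\ell(u)|\le C\|\nabla_{\mathbb S}u\|_{L^2(\Sigma')}.
$$
By the Riesz representation theorem, $\ell(u)=\langle\mathbf t,\nabla_{\mathbb S}u\rangle$ for a tangent $L^2$ field $\mathbf t$ that vanishes off $\Sigma'$. The field $\mathbf t+(\eta\cdot\mathbf f)\eta$ vanishes on $\Sigma$ and differs from $\mathbf f$ by an element of $H_{\rm df}$.

## Appendix: the standard facts of Section 1

Formula (4) depends only on (3). Written out, it says
$$
B_+Y=\frac{-nY\eta-\nabla_{\mathbb S}Y}{k_n},\qquad B_-Y=\frac{(n+d-2)Y\eta-\nabla_{\mathbb S}Y}{k_n}. \tag{7}
$$
In particular, $B_+1=0$. Since $\langle\nabla_{\mathbb S}Y,\nabla_{\mathbb S}Y'\rangle=n(n+d-2)\,\delta_{YY'}$, all the fields in (7) are mutually orthogonal, and
$$
\|B_+Y\|^2=\frac n{k_n},\qquad \|B_-Y\|^2=\frac{n+d-2}{k_n}. \tag{8}
$$
Except for $\|B_+Y\|^2$ with $n=0$, these numbers lie in $[1/d,1]$. Hence $B_+|_{L^2_0}$ and $B_-$ are isomorphisms onto closed, mutually orthogonal subspaces.

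By (7), a field is orthogonal to both subspaces if and only if it is orthogonal to every $Y\eta$ and every $\nabla_{\mathbb S}Y$. The spherical harmonic series of a smooth function converges in $W^{1,2}(\mathbb S)$, so this holds exactly when the field lies in $H_{\rm df}$.

## References

1. B. Atfeh, L. Baratchart, J. Leblond, J. R. Partington, *Bounded extremal and Cauchy–Laplace problems on the sphere and shell*, J. Fourier Anal. Appl. 16 (2010).
2. L. Baratchart, C. Gerhards, *On the recovery of core and crustal components of geomagnetic potential fields*, SIAM J. Appl. Math. 77 (2017); arXiv:1703.10920.
3. L. Baratchart, D. P. Hardin, E. A. Lima, E. B. Saff, B. P. Weiss, *Characterizing kernels of operators related to thin-plate magnetizations via generalizations of Hodge decompositions*, Inverse Problems 29 (2013), 015004.
4. F. Dai, Y. Xu, *Approximation Theory and Harmonic Analysis on Spheres and Balls*, Springer, 2013.
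5. C. Gerhards, *On the unique reconstruction of induced spherical magnetizations*, Inverse Problems 32 (2016); arXiv:1507.07570.
6. C. Gerhards, X. Huang, *Spherical basis functions in Hardy spaces with localization constraints*, arXiv:2307.02220.
7. C. Gerhards, X. Huang, A. Kegeles, *Relation between Hardy components for locally supported vector fields on the sphere*, J. Math. Anal. Appl. 517 (2023); arXiv:2205.07659.
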